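\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Approximate lattices and tree almost automorphism groups]{Absence of approximate lattices in tree almost automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-discrete tree almost automorphism groups, among them the Neretin groups, contain no approximate lattices, uniform or not. The same holds for their direct products with arbitrary second countable locally compact groups. These groups do contain Delone sets of finite local complexity, but no relatively dense set with a uniformly discrete difference set.
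\end{abstract}

\maketitle

\section{Introduction}

The Neretin group $\calN_q$ consists of the almost automorphisms of the $(q+1)$-regular tree. It is a simple~\cite{kapoudjian} and compactly presented~\cite{boudec} locally compact group. Bader, Caprace, Gelander and Mozes discovered that it has no lattice~\cite{bcgm}. Lederle proved the same for a class of coloured Neretin groups~\cite{lederle}, and Zheng showed that $\calN_q$ has no non-trivial invariant random subgroup~\cite{zheng}. We work with the more general \emph{tree almost automorphism groups} $\calA^D_{qr}$, where $q\ge2$, $r\ge1$ and $D\le\Sym(q)$ (Definition~\ref{defn: groups}). One recovers $\calN_q$ for $D=\Sym(q)$ and $r=2$.

A group without lattices may still contain \emph{approximate lattices}. These were introduced by Bj\"orklund and Hartnick~\cite{bh} as a non-commutative version of Meyer's quasicrystals~\cite{meyer}. For instance, $\bbQ_p$ has no lattice, whereas $\bbZ[1/p]\cap[-1,1]$ is an approximate lattice in it. Approximate lattices are by now well understood in semisimple algebraic groups~\cite{hrushovski}, in amenable groups~\cite{machado-amenable} and in linear algebraic groups~\cite{machado-linear}. The problem of deciding which groups contain one goes back to~\cite{bh}. Among compactly generated simple groups, the Neretin groups are the natural test case. Zheng's theorem does not decide it, since the random sets attached to an approximate lattice may have trivial stabilizers.

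The purpose of this paper is to settle this case, and with it the case of every group $\calA^D_{qr}$.
\medskip

All locally compact groups are assumed to be second countable, and $\mu$ denotes a left Haar measure. A subset $X$ of such a group $G$ is \emph{uniformly discrete} if $1$ is isolated in $X^{-1}X$. It is \emph{relatively dense} if $XQ=G$ for a compact set $Q$, and it is a \emph{Delone set} if it has both properties. An \emph{approximate subgroup} is a set $\Lambda=\Lambda^{-1}$ containing $1$ such that finitely many left translates of $\Lambda$ cover $\Lambda^2$. Two definitions of approximate lattices are in use, and we allow both. The terms in the second one are recalled in Subsection~\ref{sub: criterion}.

\begin{defn}\label{defn: approximate lattice}
A uniformly discrete approximate subgroup $\Lambda\subset G$ is an \emph{approximate lattice} if at least one of the following holds.
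\begin{enumerate}
\item[(a)] (\cite{hrushovski}) There is a Borel set $F\subset G$ with $\Lambda F=G$ and $\mu(F)<\infty$.
\item[(b)] (\cite{bh}) For every admissible probability measure $m$ on $G$, the hull of $\Lambda$ carries an $m$-stationary probability measure other than the Dirac measure at the empty set.
\end{enumerate}
\end{defn}

This includes lattices, as well as the uniform and the strong approximate lattices of~\cite{bh}. Our main result is the following. Its proof is completed in Subsection~\ref{sub: conclusion}.

\begin{theorem}\label{thm: main}
Let $D\neq\{1\}$. Then $\calA^D_{qr}$ contains no approximate lattice. More generally, $\calA^D_{qr}\times H$ contains no approximate lattice for any locally compact group $H$.
\end{theorem}

The hypothesis on $D$ is necessary, because $\calA^{\{1\}}_{qr}$ is discrete. Sauer and Thumann proved that the groups $\calA^D_{qr}$ are of type $F_\infty$ as totally disconnected groups~\cite{st}. Together with the simplicity of $\calN_q$ this gives:

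\begin{cor}
There are simple totally disconnected locally compact groups of type $F_\infty$ without approximate lattices.
\end{cor}

We deduce Theorem~\ref{thm: main} from a counting estimate which holds for all uniformly discrete approximate subgroups. The group $\calA^D_{qr}$ has compact open subgroups $U\le O_1\le O_2\le\ldots$, where $O_n$ permutes the $N_n=rq^n$ vertices of level $n$ (Subsection~\ref{sub: review}). Discreteness alone allows a constant multiple of $[O_n:U]$ points in $O_n$. Approximate subgroups miss this bound by a factor which is exponential in $N_n$.

\begin{theorem}\label{thm: gap}
For every $q\ge 2$ there is $c>0$ with the following property. Let $D\ne\{1\}$, let $H$ be a locally compact group, and let $\Lambda$ be a uniformly discrete approximate subgroup of $\calA^D_{qr}\times H$. Then for every compact set $C\subset H$ and all sufficiently large $n$,
\[|\Lambda\cap(O_n\times C)|\le e^{-cN_n}\,[O_n:U].\]
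\end{theorem}

One can also drop the approximate group axiom and ask how small the difference set $X^{-1}X$ of a relatively dense set can be. Call $Y\subset G$ \emph{locally finite} if $Y\cap Q$ is finite for every compact $Q$, and \emph{uniformly locally finite} if even $\sup_{g\in G}|Y\cap gQ|$ is finite. Local finiteness of $X^{-1}X$ is known as \emph{finite local complexity} of $X$. The dividing line runs between these two conditions.

\begin{theorem}\label{thm: delone}
Let $D\ne\{1\}$.
\begin{enumerate}
\item There is a Delone set $X\subset\calA^D_{qr}$ such that $X^{-1}X$ is locally finite.
\item There is no relatively dense set $X\subset\calA^D_{qr}$ such that $X^{-1}X$ is uniformly locally finite. In particular, $X^{-1}X$ is never uniformly discrete.
\end{enumerate}
\end{theorem}

The strategy of intersecting with $O_n$ and finding alternating groups inside large subgroups of $\Sym(N_n)$ is due to~\cite{bcgm}. We pass from sets to subgroups with the structure theorem of Breuillard, Green and Tao~\cite{bgt}. The statement about finite groups that we then need is Proposition~\ref{prop: finite}. Its proof combines a classical argument of Bochert with a large deviation estimate. Comparisons with randomly permuted leaves also play a role in~\cite{zheng}.

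\begin{remark}
If $\Lambda$ is a subgroup and $H$ is trivial, the proof of Theorem~\ref{thm: gap} does not need~\cite{bgt}. One obtains an elementary proof of the theorem of~\cite{bcgm}, valid for all $D\neq\{1\}$, in which $q=2$ requires no separate treatment.
\end{remark}

\begin{remark}
Bj\"orklund and Hartnick also consider \emph{weak} approximate lattices, for which condition~(b) is required for a single admissible measure only. Our argument chooses the measure, and we make no claim about this weaker notion.
\end{remark}

\section{Tools from approximate group theory}

\subsection{Approximate subgroups}

An approximate subgroup $\Lambda$ is called \emph{$K$-approximate} if $\Lambda^2\subset E\Lambda$ for a set $E$ with $|E|\le K$. In this case $\Lambda^k\subset E^{k-1}\Lambda$ for all $k\ge1$. Homomorphic images of $K$-approximate subgroups are $K$-approximate.

\begin{remark}\label{rem: powers}
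A uniformly discrete set $X$ is uniformly locally finite. Indeed, if $V$ is an identity neighborhood with $V^{-1}V\cap X^{-1}X=\{1\}$, then each left translate of $V$ contains at most one point of $X$. Hence all powers $\Lambda^k$ of a uniformly discrete approximate subgroup are uniformly locally finite. They are therefore closed, and they are again uniformly discrete approximate subgroups. So are their conjugates.
\end{remark}

The next lemma is a standard fact about intersections. We need the constant to be independent of $O$, so we include the proof.

\begin{lemma}\label{lem: intersection}
Let $A,H$ be locally compact groups, $\Lambda\subset A\times H$ an approximate subgroup and $C\subset H$ a compact symmetric identity neighborhood. There is $K$ such that, for every subgroup $O\le A$, the set $X=\Lambda^2\cap(O\times C)$ is a $K$-approximate subgroup of $O\times H$.
\end{lemma}

\begin{proof}
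Let $C_0$ be an identity neighborhood with $C_0^{-1}C_0\subset C$. Choose finite sets $E,E'$ with $\Lambda^4\subset E\Lambda$ and $C^2\subset E'C_0$. The sets $x\Lambda\cap(O\times x'C_0)$ with $x\in E$ and $x'\in E'$ cover $X^2$. If $y_0$ and $y$ lie in the same one of these sets, then $y_0^{-1}y\in X$. So each of them is contained in a left translate of $X$ by an element of $O\times H$, and we can take $K=|E||E'|$.
\end{proof}

\subsection{Finite approximate subgroups}

We use two results about finite sets. The second one is only needed for Theorem~\ref{thm: delone}.

\begin{theorem}[{\cite[Theorem~1.6]{bgt}}]\label{thm: bgt}
For every $K$ there is $\kappa=\kappa(K)$ with the following property. If $P$ is a finite $K$-approximate subgroup of a group $G$, then there are a subgroup $\Gamma\le G$ and a finite normal subgroup $\Gamma_0$ of $\Gamma$ such that $P$ is covered by at most $\kappa$ left cosets of $\Gamma$, the quotient $\Gamma/\Gamma_0$ is nilpotent, and $\Gamma_0\subset P^4$.
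\end{theorem}

\begin{remark}\label{rem: perfect}
A perfect group has no non-trivial homomorphism to a nilpotent group. So every perfect subgroup of $\Gamma$ lies in $\Gamma_0$. This is the only way in which nilpotency will enter.
\end{remark}

\begin{theorem}[{\cite[Theorem~4.6]{tao}}]\label{thm: tao}
For every $K_0$ there is $K$ with the following property. If $B$ is a finite non-empty subset of a group and $|B^{-1}B|\le K_0|B|$, then there are a $K$-approximate subgroup $P$ and a set $E$ such that $|P|\le K|B|$, $|E|\le K$ and $B\subset PE$.
\end{theorem}

\subsection{A criterion for the absence of approximate lattices}\label{sub: criterion}

The closed subsets of a locally compact group $G$ form a compact metrizable space in the Chabauty--Fell topology, and $G$ acts on it by left translation. The \emph{hull} $\Omega_\Lambda$ of a closed set $\Lambda$ is the closure of its orbit. For compact $Q\subset G$, the set
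\[[Q]=\{P\in\Omega_\Lambda\mid P\cap Q\ne\emptyset\}\]
is closed. A probability measure $m$ on $G$ is \emph{admissible} if it is absolutely continuous with respect to $\mu$ and its support generates $G$ as a semigroup. A probability measure $\nu$ on $\Omega_\Lambda$ is \emph{$m$-stationary} if it is equal to $m*\nu=\int_G x_*\nu\,dm(x)$.

\begin{remark}\label{rem: hull}
Let $\Lambda$ be a uniformly discrete approximate subgroup and let $g_i\Lambda\to P$. Every point of $P$ is a limit of points of $g_i\Lambda$, and $\Lambda^2$ is closed. Thus $P^{-1}P\subset\Lambda^2$ for all $P\in\Omega_\Lambda$.
\end{remark}

The inductive choice of a measure in the following proof is modeled on the construction of Liouville measures on amenable groups by Kaimanovich--Vershik~\cite{kv} and Rosenblatt~\cite{rosenblatt}.

\begin{prop}\label{prop: criterion}
Let $G=A\times H$ be a product of locally compact groups, and let $U\le O_1\le O_2\le\ldots$ be compact open subgroups of $A$. Assume that
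\begin{equation}\label{eq: sparse}
\lim_{n\to\infty}\frac{|\Lambda\cap(O_n\times C)|}{[O_n:U]}=0
\end{equation}
for all uniformly discrete approximate subgroups $\Lambda\subset G$ and all compact $C\subset H$. Then $G$ contains no approximate lattice.
\end{prop}

\begin{proof}
We identify $A$ with $A\times\{1\}$. Let $\Lambda$ be a uniformly discrete approximate subgroup of $G$. By Remark~\ref{rem: powers}, we may apply~\eqref{eq: sparse} to all conjugates of $\Lambda^2$. We rule out the two conditions of Definition~\ref{defn: approximate lattice} in turn.

{\it Condition (a):} Suppose that $\Lambda F=G$ and $\mu(F)<\infty$. Let $C\subset H$ be a compact identity neighborhood and set $Q=O_n\times C$. Since $\Lambda$ is countable,
\[[O_n:U]\,\mu(U\times C)=\mu(Q)\le\sum_{\lambda\in\Lambda}\mu(F\cap\lambda^{-1}Q)=\int_F|\Lambda x\cap Q|\,d\mu(x).\]
If $\lambda x$ and $\lambda_0x$ lie in $Q$, then $\lambda\lambda_0^{-1}\in QQ^{-1}$. So the right-hand side is at most $\mu(F)\,|\Lambda^2\cap(O_n\times CC^{-1})|$. This contradicts~\eqref{eq: sparse}.

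{\it Condition (b):} Let $\beta_n$ be the Haar probability measure of $O_n$, viewed as a measure on $G$. For compact $Q\subset G$ set
\[\varepsilon_n(Q)=\sup_{P\in\Omega_\Lambda}\beta_n\{o\in O_n\mid oP\cap Q\ne\emptyset\}.\]
By Fubini's theorem, every probability measure $\nu'$ on $\Omega_\Lambda$ satisfies
\begin{equation}\label{eq: average}
(\beta_n*\nu')[Q]\le\varepsilon_n(Q).
\end{equation}

We claim that $\varepsilon_n(Q)\to0$. As $\varepsilon_n$ is monotone and subadditive, we may assume that $Q=Uy\times C$ with $y\in A$ and $C\subset H$ compact. Suppose that $op\in Q$, where $o\in O_n$ and $p=(p_A,p_H)\in P$. Then $p\in O_ny\times C$, and $o$ lies in the coset $Uyp_A^{-1}$, which has $\beta_n$-measure $1/[O_n:U]$. By Remark~\ref{rem: hull},
\[|P\cap(O_ny\times C)|\le|\Lambda^2\cap(y^{-1}O_ny\times C^{-1}C)|=|y\Lambda^2y^{-1}\cap(O_n\times C^{-1}C)|.\]
The claim now follows from~\eqref{eq: sparse}.

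Let $Q_1\subset Q_2\subset\ldots$ be compact sets with union $G$, and let $m_0$ be a probability measure on $G$ with an everywhere positive density. We choose numbers $n_1<n_2<\ldots$ inductively and set $m_j=\beta_{n_j}*m_0$. Assume that $m_0,\ldots,m_{j-1}$ are defined, and put
\[\sigma_j=\sum_{i=0}^{j-1}2^{-i-1}m_i,\qquad \rho_j=2^{-j}\sum_{k\ge0}\sigma_j^{*k}.\]
The total mass of $\sigma_j$ is $1-2^{-j}$, so $\rho_j$ is a probability measure. Pick a compact set $R_j$ with $\rho_j(R_j)\ge1-1/j$. Then pick $n_j$, larger than its predecessors, such that $\varepsilon_n(R_j^{-1}Q_j)\le1/j$ for all $n\ge n_j$.

The measure $m=\sum_{i\ge0}2^{-i-1}m_i$ is admissible. Let $\nu$ be $m$-stationary, and consider the probability measure
\[\nu_j=2^j\sum_{i\ge j}2^{-i-1}\beta_{n_i}*(m_0*\nu).\]
Stationarity says that $\nu=\sigma_j*\nu+2^{-j}\nu_j$. Iterating this equation gives $\nu=\rho_j*\nu_j$. By~\eqref{eq: average} we have $\nu_j[R_j^{-1}Q_j]\le1/j$, and therefore
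\[\nu[Q_j]=\int_G\nu_j[x^{-1}Q_j]\,d\rho_j(x)\le\frac2j.\]
The sets $[Q_j]$ increase to $\Omega_\Lambda\setminus\{\emptyset\}$. So $\nu$ is the Dirac measure at the empty set, and condition~(b) fails for $m$.
\end{proof}

\section{Permutation groups of exponential index}

In this section $L$ is a finite set with $N$ elements. For $Z\subset L$ we regard $\Sym(Z)$ and $\Alt(Z)$ as subgroups of $\Sym(L)$ that fix $L\setminus Z$ pointwise.

\subsection{Alternating subgroups}

The first lemma is Bochert's argument; see~\cite[Theorem~3.3B]{dm}. It is usually stated for primitive groups, so we repeat the proof.

\begin{lemma}\label{lem: bochert}
If $\Delta\le\Sym(S)$ contains no $3$-cycle, then $|\Delta|\le|S|^{|S|/2}$.
\end{lemma}

\begin{proof}
A \emph{base} is a subset of $S$ whose pointwise stabilizer in $\Delta$ is trivial. Let $B$ be a base of least cardinality. Then $|\Delta|\le|S|^{|B|}$. Suppose that $|B|>|S|/2$. Then $S\setminus B$ is not a base, so some $g\in\Delta\setminus\{1\}$ is supported in $B$. Let $x$ be a point moved by $g$. As $B\setminus\{x\}$ is not a base, some $h\in\Delta\setminus\{1\}$ fixes it pointwise, and $h$ has to move $x$. The supports of $g$ and $h$ meet exactly in $x$. Hence their commutator is a $3$-cycle, a contradiction.
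\end{proof}

The next lemma says that a subgroup of exponential index is about as large as the stabilizer of a partition on whose main blocks it contains the alternating groups. The terms $o(N)$ are bounded by functions of $N$ and $a$ alone.

\begin{lemma}\label{lem: large}
Let $a>1$ and let $N$ be sufficiently large in terms of $a$. For every subgroup $\Gamma\le\Sym(L)$ of index at most $a^N$ there is a partition $L=S\sqcup Z_1\sqcup\ldots\sqcup Z_t$, with $S$ possibly empty, such that:
\begin{enumerate}
\item The group $Y=\Alt(Z_1)\times\ldots\times\Alt(Z_t)$ is perfect and contained in $\Gamma$.
\item We have $t=o(N)$ and $|S|=o(N)$.
\item The multinomial coefficient $M=N!/(|S|!\,|Z_1|!\cdots|Z_t|!)$ satisfies
\[M\le e^{o(N)}\,[\Sym(L):\Gamma].\]
\item We have $|Z_1|\ge N/(3a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two points of $L$ by an edge if some $3$-cycle in $\Gamma$ moves both of them. The group $\Gamma$ permutes the components of this graph, and each component has one point or at least three. Two alternating groups on intersecting sets, each of size at least three, generate the alternating group of the union. Thus $\Alt(Z)\le\Gamma$ for every component $Z$.

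Let $Z_1,\ldots,Z_t$ be the components with more than $N^{1/6}$ points, and let $S$ be the complement of their union. For large $N$ each $Z_i$ has at least five points, which gives~(1). Moreover $t\le N^{5/6}$.

Write $S=S_1\sqcup S_2$, where $S_1$ is the set of isolated points, and let $s=|S|$. The sets $S_1$, $S_2$ and $L\setminus S$ are $\Gamma$-invariant. There are at most $|S_2|/3$ components in $S_2$, each with at most $N^{1/6}$ points. So the group induced by $\Gamma$ on $S_2$ has order at most
\[N^{|S_2|/3}\cdot N^{|S_2|/6}=N^{|S_2|/2}.\]
The group $\Gamma\cap\Sym(S_1)$ contains no $3$-cycle and has order at most $N^{|S_1|/2}$ by Lemma~\ref{lem: bochert}. The order of the group induced on $L\setminus S$ is bounded both by $(N-s)!$ and by $t!\prod_i|Z_i|!$. We obtain
\begin{align}
|\Gamma|&\le (N-s)!\;N^{s/2},\label{eq: first}\\
|\Gamma|&\le t!\,|Z_1|!\cdots|Z_t|!\;N^{s/2}.\label{eq: second}
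\end{align}

The number $N!/(N-s)!$ is the product of the $s$ largest factors of $N!$, so it is at least $(N!)^{s/N}\ge(N/e)^s$. Now~\eqref{eq: first} yields $(\sqrt N/e)^s\le a^N$. Hence $s=O(N/\log N)$, and (2) is proved.

The exponential series shows that $N^{s/2}\le s!\,e^{\sqrt N}$. Also $t!\le N^{N^{5/6}}=e^{o(N)}$. Inserting these bounds into~\eqref{eq: second} gives~(3).

Let $z$ be the largest of the numbers $s,|Z_1|,\ldots,|Z_t|$. Then $M\ge N!/z^N\ge(N/(ez))^N$. By~(3) we get $N/(ez)\le a\,e^{o(1)}$, and so $z\ge N/(3a)$ for large $N$. By~(2) this forces $z>s$. After renumbering, $z=|Z_1|$.
\end{proof}

\subsection{Intersections with groups of forest automorphisms}

From now on, $L$ is the set of vertices of level $n\ge1$ in a finite union of rooted trees in which every vertex has $q\ge2$ children. It is partitioned into $N/q$ \emph{sibling sets}, each consisting of the children of one vertex.

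\begin{defn}
A subgroup $W\le\Sym(L)$ is a \emph{forest group} if it is induced by automorphisms of the forest that fix the roots, and if $W\cap\Sym(Z)\neq\{1\}$ for every sibling set $Z$.
\end{defn}

\begin{remark}\label{rem: forest}
Suppose that a subgroup of a forest group preserves $S\subset L$. Then it induces on $S$ a group of order at most $(q!)^{|S|}$. To see this, consider the subforest spanned by $S$ and the roots above it. At most $|S|$ of its vertices have more than one child. If we build an automorphism level by level, we have at most $q!$ choices at each of these vertices and no choice at the others. In particular $|W|\le(q!)^N$.
\end{remark}

\begin{prop}\label{prop: finite}
For every $q\ge2$ there are $c_0>0$ and $N_0$ such that the following holds whenever $N\ge N_0$. Let $W\le\Sym(L)$ be a forest group and let $\Gamma\le\Sym(L)$ be a subgroup with
\[|\Gamma|\ge e^{-c_0N}\,[\Sym(L):W].\]
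Then $\Gamma$ has a perfect subgroup $Y$ with $|Y\cap W|\ge e^{c_0N}$.
\end{prop}

\begin{proof}
Set
\[a=e\cdot q!,\qquad \theta=\frac{(3a)^{-q}}{2q},\qquad c_0=\theta^2.\]
By the hypothesis and Remark~\ref{rem: forest},
\begin{equation}\label{eq: index}
[\Sym(L):\Gamma]\le e^{c_0N}|W|\le a^N.
\end{equation}
Let $S,Z_1,\ldots,Z_t$, $Y$ and $M$ be as in Lemma~\ref{lem: large}. For $Z\subset L$, let $k(Z)$ be the number of sibling sets contained in $Z$. The function $k$ is $W$-invariant.

{\it Case 1:} Assume that $k(Z_1)\ge\theta N$. Each sibling set in $Z_1$ supports a non-trivial subgroup of $W$, and these subgroups generate their direct product. Hence $|W\cap\Alt(Z_1)|\ge2^{\theta N-1}$. This is at least $e^{c_0N}$ for large $N$, because $\theta<\log 2$.

{\it Case 2:} Assume that $k(Z_1)<\theta N$. We show that the partition has a small $W$-orbit, and thus a large stabilizer.

Write $|Z_1|=pN$, so that $p\ge1/(3a)$. Let $Z$ be the random subset of $L$ that contains each point independently with probability $p$. Then $k(Z)$ is a sum of $N/q$ independent indicator variables, and its mean is $p^qN/q\ge2\theta N$. By Hoeffding's inequality~\cite{hoeffding}, the event $k(Z)<\theta N$ has probability at most $e^{-2q\theta^2N}\le e^{-4c_0N}$. The integer $pN$ is the most likely value of $|Z|$, so it is attained with probability at least $1/(N+1)$. Conditioned on this value, $Z$ is uniformly distributed. Therefore the sets with $k(Z)<\theta N$ make up a proportion of at most $(N+1)e^{-4c_0N}$ of the subsets of size $pN$.

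There are $M$ ordered partitions of $L$ with the same block sizes as $(S,Z_1,\ldots,Z_t)$, and every subset of size $pN$ occurs equally often in the position of $Z_1$. Let $W'$ be the stabilizer of $(S,Z_1,\ldots,Z_t)$ in $W$. Using the invariance of $k$, Lemma~\ref{lem: large}(3) and~\eqref{eq: index}, we get
\[[W:W']\le(N+1)e^{-4c_0N}M\le e^{-3c_0N+o(N)}|W|.\]
So $|W'|\ge e^{3c_0N-o(N)}$.

By Remark~\ref{rem: forest}, the pointwise stabilizer $W''$ of $S$ in $W'$ has index at most $(q!)^{|S|}$. It is contained in $\Sym(Z_1)\times\ldots\times\Sym(Z_t)$, so $W''\cap Y$ has index at most $2^t$ in $W''$. Both indices are $e^{o(N)}$ by Lemma~\ref{lem: large}(2). We conclude that $|W\cap Y|\ge e^{3c_0N-o(N)}$, which is at least $e^{c_0N}$ for large $N$.
\end{proof}

\section{Approximate subgroups of tree almost automorphism groups}

\subsection{The groups and their compact open subgroups}\label{sub: review}

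Fix $q\ge2$, $r\ge1$ and $D\le\Sym(q)$, and let $\Sigma=\{1,\ldots,q\}$. We consider the forest whose $n$-th level is $L_n=\{1,\ldots,r\}\times\Sigma^n$ and in which the children of $v$ are $v1,\ldots,vq$. Thus $|L_n|=N_n$. The boundary of the forest is $\partial=\{1,\ldots,r\}\times\Sigma^{\bbN}$. The \emph{ball} $B_v\subset\partial$ consists of the sequences with prefix $v$.

An automorphism $u$ of the rooted tree $\Sigma^*$ has a \emph{local permutation} $\sigma_v\in\Sym(q)$ at each vertex $v$, defined by $u(vi)=u(v)\sigma_v(i)$. The local permutations can be prescribed arbitrarily, and they determine $u$. Let $W(D)$ be the profinite group of automorphisms all of whose local permutations lie in $D$. A \emph{$D$-map} is a map $B_v\to B_w$ of the form $v\xi\mapsto w\,u(\xi)$ with $u\in W(D)$. Its restrictions to smaller balls are again $D$-maps.

\begin{defn}[\cite{cdm,boudec}]\label{defn: groups}
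The group $\calA^D_{qr}$ consists of the homeomorphisms of $\partial$ that restrict, for some $n$, to a $D$-map on every ball of level $n$. It carries the locally compact group topology for which the profinite group $U=W(D)^r$ is an open subgroup.
\end{defn}

From now on we assume that $D\ne\{1\}$, and we write $\calA=\calA^D_{qr}$. For $n\ge1$, let $O_n\le\calA$ be the group of elements that permute the balls of level $n$ by $D$-maps. These groups increase with $n$ and contain $U$. The action on the balls of level $n$ is a surjection
\[\pi_n\colon O_n\to\Sym(L_n)\]
whose kernel $W(D)^{L_n}$ lies in $U$. With $W_n=\pi_n(U)$ we therefore have
\begin{equation}\label{eq: dictionary}
\pi_n^{-1}(W_n)=U\qquad\text{and}\qquad[O_n:U]=[\Sym(L_n):W_n].
\end{equation}
In particular $O_n$ is compact and open. Every sibling set supports a copy of $D$ in $W_n$. So $W_n$ is a forest group.

\subsection{The counting estimate}

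\begin{proof}[Proof of Theorem~\ref{thm: gap}]
Let $c_0$ be the constant of Proposition~\ref{prop: finite} and set $c=c_0/2$. After enlarging $C$ we may assume that it is a compact symmetric identity neighborhood. Let $\varphi_n\colon O_n\times H\to\Sym(L_n)$ be the projection to $O_n$ followed by $\pi_n$, and put
\[X_n=\Lambda^2\cap(O_n\times C),\qquad P_n=\varphi_n(X_n).\]
By Lemma~\ref{lem: intersection}, each $P_n$ is a $K$-approximate subgroup of $\Sym(L_n)$, where $K$ does not depend on $n$.

The number $\ell=|\Lambda^8\cap(U\times C^4)|$ is finite by Remark~\ref{rem: powers}. By~\eqref{eq: dictionary}, an element of $X_n^4$ that $\varphi_n$ maps into $W_n$ belongs to $\Lambda^8\cap(U\times C^4)$. This applies in particular to $x^{-1}x'$ when $x,x'\in X_n$ have the same image. Thus
\begin{equation}\label{eq: bounded}
|P_n^4\cap W_n|\le\ell\qquad\text{and}\qquad|X_n|\le\ell\,|P_n|.
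\end{equation}

Theorem~\ref{thm: bgt} provides subgroups $\Gamma_0\le\Gamma\le\Sym(L_n)$ with $|P_n|\le\kappa|\Gamma|$ and $\Gamma_0\subset P_n^4$, where $\kappa=\kappa(K)$. By Remark~\ref{rem: perfect} and~\eqref{eq: bounded}, every perfect subgroup of $\Gamma$ meets $W_n$ in at most $\ell$ elements. Let $n$ be so large that $N_n\ge N_0$ and $e^{c_0N_n}>\ell$. Then the conclusion of Proposition~\ref{prop: finite} is false for $\Gamma$, and hence $|\Gamma|<e^{-c_0N_n}[O_n:U]$. It follows that
\[|\Lambda\cap(O_n\times C)|\le|X_n|\le\ell\kappa\,e^{-c_0N_n}[O_n:U].\]
Since $\ell$ and $\kappa$ do not depend on $n$, this is at most $e^{-cN_n}[O_n:U]$ for large $n$.
\end{proof}

\subsection{Delone sets and their difference sets}

\begin{proof}[Proof of Theorem~\ref{thm: delone}(1)]
Order $\partial$ lexicographically. Every non-empty closed subset then has a least point. For $g\in\calA$ and a vertex $v$, consider the tuple
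\[\tau_g(v)=\big(\min g(B_{v1}),\ldots,\min g(B_{vq})\big),\]
viewed as an injective map $\Sigma\to\partial$. The tuples $\tau_g(v)\circ\sigma$ with $\sigma\in D$ are pairwise distinct. We say that $g$ is \emph{sorted at $v$} if $\tau_g(v)$ is the lexicographically least among them. Let $X$ be the set of elements of $\calA$ that are sorted at every vertex.

Suppose that $s\in\calA$ restricts to a $D$-map $B_v\to B_w$, and let $\sigma\in D$ be its local permutation at $v$, so that $s(B_{vi})=B_{w\sigma(i)}$. Then
\begin{equation}\label{eq: sorted}
\tau_{gs}(v)=\tau_g(w)\circ\sigma\qquad\text{for all }g\in\calA.
\end{equation}
Given $g$, there is thus exactly one way to choose the local permutations of an element $u\in U$, level by level, such that $gu\in X$. So $X$ meets every coset $gU$ in exactly one point, and it is a Delone set.

It remains to show that $X^{-1}X\cap s_0U$ is finite for each $s_0\in\calA$. Choose $n$ such that $s_0$ is a $D$-map on all balls of level $n$. Then the same is true for every $s\in s_0U$, and there are only finitely many possibilities for the family $(s(B_v))_{v\in L_n}$. If moreover $s\in X^{-1}X$, then $g$ and $gs$ lie in $X$ for some $g$. By~\eqref{eq: sorted}, the local permutations of $s$ at all vertices of level at least $n$ are trivial. So $s$ is determined by the family $(s(B_v))_{v\in L_n}$.
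\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: delone}(2)]
Suppose that $X$ is relatively dense and $X^{-1}X$ is uniformly locally finite. There are $y_1,\ldots,y_k\in\calA$ such that every coset $gU$ meets one of the sets $Xy_i$. For some $i$ and infinitely many $n$, the set $Xy_i$ therefore meets at least $[O_n:U]/k$ of the left cosets of $U$ in $O_n$. We only consider such $n$. The set $y_i^{-1}X^{-1}Xy_i$ is still uniformly locally finite, so we may replace $X$ by $Xy_i$. Let $\ell$ be the largest number of points of $X^{-1}X$ in a left coset of $U$.

Pick one point of $X$ in each left coset of $U$ in $O_n$ that meets $X$, and let $B\subset\Sym(L_n)$ be the image of these points under $\pi_n$. By~\eqref{eq: dictionary}, the elements of $B$ lie in pairwise distinct left cosets of $W_n$. Moreover
\[|B|\ge[O_n:U]/k\qquad\text{and}\qquad|B^{-1}B|\le|X^{-1}X\cap O_n|\le\ell\,[O_n:U]\le k\ell\,|B|.\]
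Let $K$, $P$ and $E$ be given by Theorem~\ref{thm: tao} for $K_0=k\ell$, and let $\kappa$, $\Gamma$ and $\Gamma_0$ be given by Theorem~\ref{thm: bgt} for $P$. The constants $K$ and $\kappa$ do not depend on $n$, and
\begin{equation}\label{eq: gamma large}
|\Gamma|\ge\frac{|P|}{\kappa}\ge\frac{|B|}{K\kappa}\ge\frac{[\Sym(L_n):W_n]}{kK\kappa}.
\end{equation}

From $\Gamma_0B\subset P^5E$ we get $|\Gamma_0B|\le K^4|P||E|\le K^6|B|$. So one of the cosets $\Gamma_0b$ with $b\in B$ contains at least $|\Gamma_0|/K^6$ elements of $B$. These elements lie in distinct left cosets of $W_n$, and $\Gamma_0b$ meets exactly $[\Gamma_0:\Gamma_0\cap bW_nb^{-1}]$ such cosets. Hence
\[|b^{-1}\Gamma_0b\cap W_n|\le K^6.\]
By Remark~\ref{rem: perfect}, every perfect subgroup of $b^{-1}\Gamma b$ meets $W_n$ in at most $K^6$ elements. For large $n$, this and~\eqref{eq: gamma large} contradict Proposition~\ref{prop: finite}. The last sentence of the theorem follows from Remark~\ref{rem: powers}.
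\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}\label{sub: conclusion}

Let $H$ be a locally compact group. The subgroups $U\le O_1\le O_2\le\ldots$ of $\calA$ are compact and open, and $N_n\to\infty$. By Theorem~\ref{thm: gap}, every uniformly discrete approximate subgroup of $\calA\times H$ satisfies~\eqref{eq: sparse}. Proposition~\ref{prop: criterion} shows that $\calA\times H$ contains no approximate lattice. Taking $H$ to be trivial gives the statement for $\calA$ itself.\qed

\end{document}
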